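\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bK}{\mathbf K}
\newcommand{\vo}{v^{\circ}}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

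\title[Local converse theorems with twists of bounded depth]{Local Converse Theorems for $k$-Middle Supercuspidal Representations and the Luo--Stevens Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field with residue field $\Fq$. We show that a $k$-middle supercuspidal representation of $\GL(kn,F)$ is determined, among all supercuspidals, by its gamma factors twisted by tamely ramified quasi-characters and by $l$-middle supercuspidals with $l\le 2\log_q(k-1)+1$. No condition is placed on $F$ or on central characters, and the logarithmic growth in $k$ cannot be avoided. The method applies to all supercuspidal representations of $\GL(N,F)$. We disprove the conjecture of Luo and Stevens on the depth of the twisting representations for every $N\ge3$, and prove a corrected form in which the depth is rounded up to a fraction with denominator at most $N/2$.
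\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Let $F$ be a non-archimedean local field, of arbitrary characteristic, whose residue field $\Fq$ has characteristic $p$. Fix an additive character $\psi$ of $F$ of level one. Rankin--Selberg theory \cite{JPSS} assigns a \textit{twisted gamma factor} $\gamma(s,\pi\times\tau,\psi)$ to irreducible generic representations $\pi$ of $\GL(N,F)$ and $\tau$ of $\GL(r,F)$. We call $r$ the \textit{rank} of the twist $\tau$, and we write $d(\pi)$ for the depth of $\pi$. For two representations $\pi_1,\pi_2$ of $\GL(N,F)$, we consider the identity
\begin{equation}\label{Equality}
\gamma(s,\pi_1\times\tau,\psi)=\gamma(s,\pi_2\times\tau,\psi)
\end{equation}
of functions of $s$. The following conjecture of Jacquet was proved by Chai \cite{Chai} and by Jacquet and Liu \cite{JL}.

\begin{theorem*}[Local converse theorem]
Two supercuspidal representations of $\GL(N,F)$, $N\ge2$, are isomorphic as soon as \eqref{Equality} holds for all supercuspidal $\tau$ of rank at most $\lfloor N/2\rfloor$.
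\end{theorem*}

For a given supercuspidal $\pi$, let $M_\pi\ge1$ be the least integer such that the twists of rank at most $M_\pi$ single out $\pi$ among supercuspidals. The bound $M_\pi\le\lfloor N/2\rfloor$ is essentially sharp in general \cite{A23,ALST}, whereas $M_\pi=1$ for simple supercuspidals \cite{BH14,Xu}.

Adrian, Horzepa, and Luo \cite{AHL} recently studied the \textit{$k$-middle supercuspidal representations}, that is, the minimax supercuspidals of $\GL(kn,F)$ of depth $\frac1n$, where $n\ge2$. The $1$-middles are the simple supercuspidals, and the case $k=2$ is due to Luo and Stevens \cite{LS}. Suppose that $F$ has characteristic zero, $p\nmid kn$, and $q>(k-1)^2$. It is shown in \cite[Theorems 1.1 and 1.2]{AHL} that tamely ramified quasi-characters and simple supercuspidals of $\GL(n,F)$ then separate $k$-middles with the same central character. To separate a $k$-middle from all supercuspidals with its central character, that paper also twists by the $l$-middles for every proper divisor $l$ of $k$.

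Our first result removes all these hypotheses. For $k\ge2$, put
\[
D_0=\min\left\{k-1,\ \lfloor 2\log_q(k-1)\rfloor+1\right\}.
\]

\begin{theorem}\label{Main1}
Let $k,n\ge2$. Let $\pi_1$ be a $k$-middle supercuspidal representation of $\GL(kn,F)$, and let $\pi_2$ be any supercuspidal representation of $\GL(kn,F)$. Suppose that \eqref{Equality} holds whenever $\tau$ is a tamely ramified quasi-character of $F^\times$ or an $l$-middle supercuspidal of $\GL(ln,F)$ with $1\le l\le D_0$. Then $\pi_1\cong\pi_2$.
\end{theorem}

If $q>(k-1)^2$, then $D_0=1$. Thus Theorem~\ref{Main1} contains both theorems of \cite{AHL}, and in their range it lowers the largest rank needed from $kn/\ell$ to $n$, where $\ell$ is the least prime factor of $k$.

We next estimate $M_\pi$ from both sides, in any depth. A minimax supercuspidal of $\GL(kn,F)$ of depth $\frac mn$, in lowest terms, has an associated monic irreducible polynomial $f\in\Fq[T]$ of degree $k$ (Subsection~\ref{Minimax}). Let $\mathbb F_f=\Fq[T]/(f)$. For $k\ge2$, let $D_f\ge0$ be the least integer $D$ such that $\mathbb F_f^\times$ is generated by $T$ and the non-zero polynomials of degree at most $D$.

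\begin{theorem}\label{Main2}
Let $k\ge2$ and $m,n\ge1$ with $\gcd(m,n)=1$. Let $\pi$ be a minimax supercuspidal representation of $\GL(kn,F)$ of depth $\frac mn$ with polynomial $f$. Then
\[
nD_f\ \le\ M_\pi\ \le\ n\max\{D_f,\lceil\log_qk\rceil\}\ \le\ nD_0 .
\]
If $q$ is odd and $k$ is even, then there is an $f$ with $D_f>\log_q(k/8)$.
\end{theorem}

In particular, $M_\pi=nD_f$ exactly when $q\ge k$ and $D_f\neq0$. The last assertion shows that twists of rank at most $n$ do not suffice for all $q$, and that $D_0$ is optimal up to a factor of two and an additive constant.

The results of \cite{AHL} were offered as evidence for the following statement \cite[Conjecture 1.3]{LS}.

\begin{conjecture*}[Luo--Stevens]
Let $\pi_1,\pi_2$ be supercuspidal representations of $\GL(N,F)$ with the same central character. If \eqref{Equality} holds for all supercuspidal $\tau$ of rank at most $\lfloor N/2\rfloor$ with $d(\tau)\le d(\pi_i)$, then $\pi_1\cong\pi_2$.
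\end{conjecture*}

As noted in \cite{LS}, the conjecture holds in depth zero, and Deligne's stability theorem gives it with $2d(\pi_i)$ in place of $d(\pi_i)$. We show that it is false as stated.

\begin{theorem}\label{Main3}
Let $N\ge3$, and let $m\ge2$ be prime to $N$, with $(m,p)\ne(2,2)$. Define $m^*$ by $0<m^*<N$ and $mm^*\equiv1\pmod N$, and suppose that $m^*\ge2$. Then there are non-isomorphic supercuspidal representations $\pi_1,\pi_2$ of $\GL(N,F)$, of depth $\frac mN$ and with the same central character, such that \eqref{Equality} holds for all supercuspidal $\tau$ of rank less than $m^*$ with $d(\tau)\le\frac mN$.
\end{theorem}

The conjecture therefore fails whenever $m^*>N/2$. Taking $m\equiv-1\pmod N$ gives infinitely many counterexamples for every $F$ and every $N\ge3$. For odd $p$, there is one on $\GL(3,F)$ in depth $\frac23$. However, a small correction makes the conjecture true.

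\begin{theorem}\label{Main4}
Let $N\ge2$ and $r_0=\lfloor N/2\rfloor$. Let $B>0$ be a rational number with denominator $n\le r_0$. If $q=2$, assume that $n=r_0$ or $n\le r_0/2$. Let $\pi_1,\pi_2$ be supercuspidal representations of $\GL(N,F)$ of depth at most $B$ with the same central character. If \eqref{Equality} holds for all supercuspidal $\tau$ of rank at most $r_0$ with $d(\tau)\le B$, then $\pi_1\cong\pi_2$.
\end{theorem}

Suppose that $\pi_1,\pi_2$ have depth $d>0$. The denominator of $d$ divides $N$, and we obtain the following.
\begin{enumerate}
\item For every $F$, twists of depth at most $\lceil r_0d\rceil/r_0<d+\frac1{r_0}$ suffice. For $q\ge3$, it suffices to go up to
\[
d^+=\min_{1\le r\le r_0}\frac{\lceil rd\rceil}{r}.
\]
\item The Luo--Stevens conjecture holds whenever the denominator of $d$ is less than $N$, except possibly when $q=2$ and the denominator is $N/3$.
\item If $q\ge3$ and $d=\frac mN$ is as in Theorem~\ref{Main3} with $m^*>N/2$, then $d^+$ is the optimal bound. Indeed, no twist of rank at most $r_0$ has depth strictly between $d$ and $d^+$.
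\end{enumerate}
We do not decide the original conjecture when $N\ge3$ and $d=\frac mN$ with $m\ge2$ and $m^*<N/2$, nor in the exceptional cases with $p=2$ noted above. There we prove only the bounds in (1).

The proofs take place on the automorphic side and do not use the local converse theorem. We work with Howe vectors, as do Baruch \cite{Baruch} and Chai \cite{Chai}, but at a level equal to the depth bound instead of a very large level. Their existence at this level is proved by a descent in the style of \cite{MW}. Related vectors attached to companion matrices appear in \cite{BH98,PS,HN}. Lemma~\ref{Support} adapts Gelfand's argument on the support of Bessel functions, and the use of unitarity to halve the rank goes back to \cite{Nien,JNS}. The idea of using a character sum comes from \cite{AHL}, where Katz's estimate \cite{Katz} is applied to linear polynomials. In higher degree we follow Wan \cite{Wan}.

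Section~\ref{Background} contains notation and the results that we quote. In Section~\ref{Construction}, we construct Howe vectors and recall minimax representations. In Section~\ref{Gamma}, we express twisted gamma factors through these vectors and compare two representations. The four theorems are proved in Section~\ref{Proofs}.

\section{Notation and background}\label{Background}

In this section, we introduce the filtrations used throughout and prove a lemma on Hessenberg matrices. We then collect the required facts on Whittaker models and character sums.

\subsection{Notation}

Let $\mathcal O$, $\mathfrak p$, $\varpi$, and $\val$ be the valuation ring, maximal ideal, a fixed uniformizer, and the valuation of $F$. The character $\psi$ is trivial on $\mathfrak p$ and induces a non-trivial character $\bar\psi$ of $\Fq$.

Put $G=\GL(N,F)$. Let $U$ be its upper unitriangular subgroup, and let $\psi_U(u)=\psi(\sum_iu_{i,i+1})$. We write $e_i$ for the standard row vectors, $E_{ij}$ for the matrix units, and $\nu=\sum_iE_{i+1,i}$. The stabilizer in $G$ of a row vector $y$ is $S_y$. Thus $P=S_{e_N}$ is the mirabolic subgroup. We let $P'$ be the group of matrices with first column ${}^te_1$. A superscript $(r)$ denotes the corresponding object for $\GL(r,F)$.

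\subsection{Filtrations}\label{Filtrations}

Fix a rational number $B=\frac mn>0$ in lowest terms. For $t\in\frac1n\mathbb Z$, write $t+$ for $t+\frac1n$, and put
\[
A_t=\{x\in\Mat(N\times N,F):\val(x_{ij})+(j-i)B\ge t\text{ for all }i,j\}.
\]
Then $A_sA_t\subset A_{s+t}$. Let $K_t=1+A_t$ for $t>0$, and $U_t=U\cap(1+A_t)$ for $t\ge0$.

For $x\in A_t$, let $\bar x$ be the matrix over $\Fq$ whose $(i,j)$ entry is the residue of $\varpi^{(j-i)B-t}x_{ij}$ if the exponent is an integer, and is $0$ otherwise. This identifies $A_t/A_{t+}$ with the space $\bar A_t$ of matrices supported on the entries with $(j-i)B\equiv t\pmod{\mathbb Z}$. Reduction is compatible with products, and the trace form pairs $\bar A_t$ perfectly with $\bar A_{-t}$. We write $\bar U_0$ for the image of $U_0$ in $\bar A_0$, and $\mathfrak u(t)$ for the strictly upper triangular part of $\bar A_t$.

For $y=e_ju$ with $u\in U_0$, put $\bar y=e_j\bar u$ and
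\[
\mathfrak s_y(t)=\{Y\in\bar A_t:\bar yY=0\}.
\]
Conjugating by $u$ reduces the following two facts to the evident case $y=e_j$. For $t>0$, the space $\mathfrak s_y(t)$ is the image of $S_y\cap K_t$ in $K_t/K_{t+}=\bar A_t$. Its orthogonal complement consists of the elements of $\bar A_{-t}$ of the form $c\bar y$, with $c$ a column vector.

The characters of $K_B/K_{B+}$ are the $\psi_\eta(1+Y)=\bar\psi(\tr\eta\bar Y)$ with $\eta\in\bar A_{-B}$. If $0<t<B$, $Y\in A_t$, and $Z\in A_{B-t}$, then
\begin{equation}\label{Commutator}
(1+Z)(1+Y)=(1+Y)(1+Z)w,\qquad w\in K_B,\quad \psi_\eta(w)=\bar\psi\bigl(\tr([\eta,\bar Z]\bar Y)\bigr).
\end{equation}

The $K_t$ are Moy--Prasad subgroups, and we use the following facts from \cite{MP94,MP96} about an irreducible representation $\pi$. If $\pi$ has a $K_{B+}$-fixed vector, then $d(\pi)\le B$. Any two characters $\psi_\eta$ occurring in $\pi$ intertwine, so the matrices $\eta$ have the same characteristic polynomial. If this polynomial is not $X^N$, then $d(\pi)=B$. Finally, $d(\pi)=d(\pi^\vee)$ is the largest depth in the supercuspidal support of $\pi$.

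\subsection{Hessenberg matrices}

We call $\eta\in\bar A_{-B}$ \textit{Hessenberg} if $\eta-\nu$ is upper triangular, and a \textit{companion matrix} if $\eta-\nu$ vanishes outside the last column. A monic polynomial in $\Fq[X]$ is \textit{homogeneous} if it has the form $X^iR(X^n)$. Characteristic polynomials of elements of $\bar A_{-B}$ are homogeneous. For a Hessenberg $\eta$ and a column vector $c$, put
\[
c_\eta(X)=e_N\adj(X-\eta)\,c .
\]
This polynomial has degree less than $N$, and its coefficient of $X^{N-1}$ is $c_N$.

\begin{lemma}\label{Hessenberg}
Let $\eta$ be Hessenberg, let $0\le r<N$, and put $j=N-r$.
\begin{enumerate}
\item There is a unique $u\in\bar U_0$ such that $u\eta u^{-1}$ is a companion matrix.
\item The map $Q\mapsto e_NQ(\eta)$ is a bijection from the homogeneous polynomials of degree $r$ onto $e_j\bar U_0$. We have $e_NQ(\eta)=e_j$ if and only if $Q$ is the characteristic polynomial of the lower right $r\times r$ block of $\eta$.
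\item The map $c\mapsto c_\eta$ is injective. If $Q$ is monic of degree $r$, $z=e_NQ(\eta)$, and $cz$ is upper triangular, then
\[
\det(X-\eta)-\det(X-\eta-cz)=\tr\bigl(\adj(X-\eta)\,cz\bigr)=Q(X)\,c_\eta(X).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the columns of $u^{-1}$ must be $\eta^i\,{}^te_1$ for $0\le i<N$, and this choice works.

For $i<N$, the vector $e_N\eta^i$ is $e_{N-i}$ plus a combination of the $e_l$ with $l>N-i$ and $l\equiv N-i\pmod n$. This gives the bijection in (2). If $\eta'$ is the lower right block, then the last $r$ coordinates of $e_NQ(\eta)$ form the last row of $Q(\eta')$. Since the last basis vector is cyclic for $\eta'$, the rest of (2) follows.

The expansion $e_N(X-\eta)^{-1}c=\sum_iX^{-i-1}e_N\eta^ic$ gives injectivity in (3). The first equality holds because $cz$ has rank at most one. Since $z_j=1$, triangularity forces $c_l=0$ for $l>j$, so $e_N\eta^ic=0$ for $i<r$. Write $Q(\eta)=Q(X)-(X-\eta)R$, where $R$ is a polynomial in $X$ and $\eta$ of degree less than $r$ in $\eta$. Then $e_NRc=0$, and hence $z\adj(X-\eta)c=Q(X)c_\eta(X)$.
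\end{proof}

\subsection{Whittaker models and local factors}

Let $\pi$ be irreducible and generic. We write $W_w\in\mathcal W(\pi,\psi)$ for the Whittaker function of $w\in\pi$. The map $w\mapsto W_w|_P$ is injective. For supercuspidal $\pi$, its image is the \textit{Kirillov space} $\mathcal K=\ind_U^P\psi_U$ \cite{BZ}. If moreover $\pi$ is unitary, then the inner product of $L^2(U\backslash P)$ on $\mathcal K$ is $G$-invariant \cite{Bernstein}.

Let $\pi$ be supercuspidal, let $1\le r<N$ and $j=N-r$, and let $\tau$ be an irreducible generic representation of $\GL(r,F)$ with central character $\omega_\tau$. For $W\in\mathcal W(\pi,\psi)$ and $W'\in\mathcal W(\tau,\psi^{-1})$, we have
\begin{multline}\label{FE}
\omega_\tau(-1)^{N-1}\gamma(s,\pi\times\tau,\psi)\int W\begin{pmatrix}0&g\\ I_j&0\end{pmatrix}W'(g)\,|\det g|^{s-j/2}\,dg\\
=\iint W\begin{pmatrix}I_j&0\\ x&g\end{pmatrix}W'(g)\,|\det g|^{s-j/2}\,dx\,dg .
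\end{multline}
Here $g$ runs over $U^{(r)}\backslash\GL(r,F)$, and $x$ over the $r\times j$ matrices with first column zero. This is the functional equation of \cite[Theorem 2.7]{JPSS} for the right translate of $W$ by $\left(\begin{smallmatrix}0&I_r\\ I_j&0\end{smallmatrix}\right)$, after a change of variables in the dual integral; compare \cite[Section 3]{LS2}. The first integrand is compactly supported.

The gamma factor is multiplicative over the supercuspidal support of $\tau$ \cite[Theorem 3.1]{JPSS}. For supercuspidal $\pi$, the factor $\gamma(s,\pi,\psi)$ determines $d(\pi)$ \cite[Proposition 2.1]{Xu}, and the twists by all quasi-characters determine the central character \cite[Corollary 2.7]{JNS}. We also need the following completeness statement \cite[Lemma 3.2]{JS}.

\begin{lemma}\label{Completeness}
Let $H\in\ind_{U^{(r)}}^{\GL(r,F)}\psi_U$. If $\int HW'\,dg=0$ for every irreducible generic $\tau$ and every $W'\in\mathcal W(\tau,\psi^{-1})$, then $H=0$.
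\end{lemma}

\subsection{A character-sum estimate}

The following theorem can be found in \cite[Chapter 4]{Rosen} and \cite{Wan}.

\begin{theorem}[Weil]\label{Weil}
Let $M\in\Fq[T]$ be non-constant, and let $\chi$ be a non-trivial character of $(\Fq[T]/(M))^\times$, extended by zero. Then
\[
\sum_{R\ \mathrm{monic}}\chi(R)z^{\deg R}=\prod_{i=1}^{\deg M-1}(1-\alpha_iz),\qquad|\alpha_i|\le\sqrt q .
\]
\end{theorem}

\begin{lemma}\label{Generation}
Let $f$ be irreducible of degree $k\ge2$, let $\chi$ be a character of $\mathbb F_f^\times$, and let $\zeta\in\mathbb C^\times$. If $\chi(R)=\zeta^{\deg R}$ for all monic irreducible $R$ of degree at most $D_0$, then $\chi=1$. In particular, $D_f\le D_0$. Moreover, $q^{D_0}\ge k$.
\end{lemma}

\begin{proof}
We have $|\zeta|=1$. If $\chi\ne1$, then $\prod_{i=1}^{k-1}(1-\alpha_iz)\equiv(1-q\zeta z)^{-1}\pmod{z^{D_0+1}}$. When $D_0=k-1$, the coefficient of $z^{k-1}$ gives $q^{k-1}\le q^{(k-1)/2}$, which is absurd. Otherwise $q^{D_0}>(k-1)^2$, while taking logarithms gives $q^{D_0}=|\sum_i\alpha_i^{D_0}|\le(k-1)q^{D_0/2}$, again a contradiction. The last inequality is clear in both cases.
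\end{proof}

\section{Construction of Howe Vectors}\label{Construction}

In this section, we construct a distinguished vector in each generic representation of depth at most $B$, and we study the subspaces that it generates. We then specialize to minimax representations.

\subsection{Howe vectors of level $B$}

Let $J=U_0K_{B+}$, with the character $\psi_J(ux)=\psi_U(u)$ for $u\in U_0$ and $x\in K_{B+}$. We have $J=U_0L$, where $L=L(B)$ is the group of lower triangular matrices $x$ with $\val(x_{ij}-\delta_{ij})>(i-j+1)B$ for $i\ge j$.

\begin{lemma}\label{Support}
Let $1\le j\le N$. Let $W$ be a function on $G$ such that $W(ugx)=\psi_U(u)W(g)\psi_J(x)$ for $u\in U$ and $x\in J\cap S_{e_j}$. If $g$ has last row $e_j$ and $W(g)\ne0$, then
\[
g\in U\begin{pmatrix}0&g'\\ I_j&0\end{pmatrix}(J\cap S_{e_j})\qquad\text{for some }g'\in\GL(N-j,F).
\]
\end{lemma}

\begin{proof}
Suppose that rows $i,\dots,N$ of $g$ are $e_l,\dots,e_j$, with $l\ge2$. Let $z$ be row $i-1$. After multiplying on the left by $U$, we may assume that $z_l=\dots=z_j=0$. For $a\notin[l,j]$ and $\lambda\in F$, the matrix
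\[
g(1+\lambda E_{al})g^{-1}=1+\lambda(g\,{}^te_a)e_i
\]
lies in $U$, and $\psi_U$ takes the value $\psi(\lambda z_a)$ on it. Hence $\psi(\lambda(z_a-\delta_{a,l-1}))=1$ whenever $1+\lambda E_{al}\in J$. This gives
\[
\val(z_a-\delta_{a,l-1})>(l-a)B\quad(a<l),\qquad \val(z_a)\ge-(a-l+1)B\quad(a>j).
\]
These inequalities say that the matrix $x$, obtained from the identity by replacing row $l-1$ with $z$, lies in $J$. It fixes $e_j$, and rows $i-1,\dots,N$ of $gx^{-1}$ are $e_{l-1},\dots,e_j$. By induction we reach a matrix whose last $j$ rows are $(I_j\ \ 0)$. Its upper left block can be cleared by $U$.
\end{proof}

Let $\pi$ be irreducible and generic, and let $v\ne0$ be a $\psi_J$-eigenvector in $\pi$. By Lemma~\ref{Support} with $j=N$, the function $W_v|_P$ vanishes outside $UJ$. Hence $v$ is unique up to scalar and $W_v(1)\neq0$. We normalize $W_v(1)=1$, call $v$ the \textit{Howe vector of level $B$}, and write $W_\pi=W_v$.

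Let $w_0$ be the antidiagonal permutation matrix. The involution $g\mapsto w_0{}^tg^{-1}w_0$ preserves $U$ and $J$, inverts their characters, and exchanges $P$ and $P'$. Therefore
\begin{equation}\label{Delta}
W_\pi\text{ vanishes on }(P\cup P')\smallsetminus UJ .
\end{equation}

Decompose $v=\sum_\eta v_\eta$, where $K_B$ acts on $v_\eta$ by $\psi_\eta$. Since $U_B$ acts on $v$ by $\psi_U$, only Hessenberg matrices $\eta$ occur. They have a common characteristic polynomial, which we denote by $\phi_\pi$. Furthermore,
\begin{equation}\label{Permute}
\pi(u)v_\eta=\psi_U(u)\,v_{\bar u\eta\bar u^{-1}}\qquad(u\in U_0).
\end{equation}
By Lemma~\ref{Hessenberg}(1), every Hessenberg matrix with polynomial $\phi_\pi$ occurs. Let $\xi$ be the companion matrix of $\phi_\pi$, and put $\vo=v_\xi$. Then
\begin{equation}\label{Average}
v=\sum_{u\in U_0/U_{0+}}\psi_U(u)^{-1}\pi(u)\vo,\qquad W_{\vo}(1)=|\bar U_0|^{-1}.
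\end{equation}

\begin{proposition}\label{Existence}
An irreducible generic representation $\pi$ has a Howe vector of level $B$ if and only if $d(\pi)\le B$.
\end{proposition}

\begin{proof}
Necessity is clear. If $w$ is fixed by $L(B)$, then its projection to the $\psi_J$-eigenspace is
\begin{equation}\label{Raise}
\int_{U_0}\psi_U(u)^{-1}\pi(u)w\,du ,
\end{equation}
with $du$ of total mass one. This vector has the same Whittaker value at $1$ as $w$. So a Howe vector of level $B$ exists if and only if some $L(B)$-fixed vector $w$ has $W_w(1)\ne0$.

The groups $L(B)$ decrease to $\{1\}$ as $B$ grows. They are constant on the intervals $[B_1,B_2)$ between consecutive fractions with denominator at most $N$. Thus, either Howe vectors exist at all positive levels, or they exist precisely at the levels $B\ge B_0$, for some rational $B_0>0$.

In the second case, work at level $B_0$. If $\phi_\pi=X^N$, then $\xi=\nu$, and $\vo$ is fixed by the lower triangular part of $K_{B_0}$. This group is $L(B)$ for $B$ slightly less than $B_0$, and $W_{\vo}(1)\ne0$, which contradicts the minimality of $B_0$. Hence $\phi_\pi\ne X^N$, and $d(\pi)=B_0$.
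\end{proof}

\subsection{The subspaces generated by $\vo$}

Let $\pi$ be generic with $d(\pi)\le B$. For $t\in\frac1n\mathbb Z$ with $0<t\le B$, let $V(t)$ be the space of vectors on which $K_B$ acts by $\psi_\xi$ and $U_{(B-t)+}$ acts by $\psi_U$. Thus $V=V(\frac1n)$ is the full $\psi_\xi$-eigenspace. At the other end, $V(B)=\mathbb C\vo$, because the sum in \eqref{Average} turns any $w\in V(B)$ into a $\psi_J$-eigenvector with $\xi$-component $w$.

For $t<B$, let $\bar\Gamma_t\subset\bar A_t$ be the orthogonal complement of $[\xi,\mathfrak u(B-t)]$, and let $\Gamma_t$ be its preimage in $K_t$.

\begin{lemma}\label{Cyclic}
Let $1\le j\le N$ and $y\in e_jU_0$.
\begin{enumerate}
\item The space $V(t)$ is an irreducible representation of $U_{0+}K_t$, and it is spanned by the vectors $\pi(x)\vo$ with $x\in S_y\cap K_t$.
\item If $t<B$, then $\Gamma_t$ preserves $V(t+)$, and $K_t=(S_y\cap K_t)\Gamma_t$.
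\end{enumerate}
\end{lemma}

\begin{proof}
The group $U_{0+}K_t$ preserves $V(t)$. Indeed, it acts trivially on $K_B/K_{B+}$, the group $U_{0+}$ normalizes $U_{(B-t)+}$ and fixes $\psi_U$, and $[K_t,U_{(B-t)+}]\subset K_{B+}$.

Let $t<B$. The group $U_{B-t}/U_{(B-t)+}=\mathfrak u(B-t)$ acts on $V(t)$ by $u\mapsto\psi_U(u)^{-1}\pi(u)$, with fixed space $V(t+)$. By \eqref{Commutator}, an element $1+Y\in K_t$ permutes the eigenspaces, multiplying each eigencharacter by
\[
\chi_{\bar Y}(Z)=\bar\psi\bigl(\tr([\xi,Z]\bar Y)\bigr).
\]
In particular, $\Gamma_t$ preserves $V(t+)$.

We claim that every character of $\mathfrak u(B-t)$ is $\chi_Y$ for some $Y\in\mathfrak s_y(t)$. Otherwise, some non-zero $Z\in\mathfrak u(B-t)$ satisfies $[\xi,Z]=c\bar y$. The matrix $[\xi,Z]$ is upper triangular, and $\tr(\adj(X-\xi)[\xi,Z])=0$. Parts (2) and (3) of Lemma~\ref{Hessenberg} then give $c=0$. So $e_N\xi^iZ=e_NZ\xi^i=0$ for all $i$, whence $Z=0$. This proves the claim.

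The claim completes (2), and it shows that $V(t)$ is the sum of the translates of $V(t+)$ by $S_y\cap K_t$. The spanning assertion follows by descending induction on $t$. Finally, $V(t)$ is generated by $\vo$, which spans an eigenspace of the subgroup $U_{0+}K_B$ of the compact group $U_{0+}K_t$. Hence $V(t)$ is irreducible.
\end{proof}

\subsection{Minimax and $k$-middle supercuspidal representations}\label{Minimax}

Suppose that $N=kn$. Let $f\ne T$ be a monic irreducible polynomial of degree $k$ over $\Fq$. For a monic $R\in\Fq[T]$, we write $\tilde R\in\mathcal O[T]$ for a monic lift. Let $\beta\in A_{-B}$ be the companion matrix over $F$ of $\varpi^{-mk}\tilde f(\varpi^mX^n)$. Then $\xi=\bar\beta$ is the companion matrix of $f(X^n)$.

The algebra $E=F[\beta]$ is a field with ramification index $n$. Its residue field is $\mathbb F_f$, where $T$ is the class of $\sigma=\varpi^m\beta^n$. The element $\beta$ is minimal, and the intertwining of $(K_B,\psi_\xi)$ in $G$ is the group $\bK=E^\times K_{0+}$, which normalizes this character \cite[(1.5.8)]{BK}, \cite{Carayol}. Consequently, $\Lambda\mapsto\ind_{\bK}^G\Lambda$ is a bijection between the irreducible representations of $\bK$ and of $G$ that contain $\psi_\xi$. The space of $\Lambda$ is the eigenspace $V$.

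The representations $\pi=\ind_{\bK}^G\Lambda$ are the \textit{minimax} supercuspidals \cite{ALSX} of depth $B$ with polynomial $f$. They are exactly the generic representations of depth at most $B$ with $\phi_\pi=f(X^n)$. The class of minimax supercuspidals of depth $B$ is closed under contragredients. When $m=1$ and $n\ge2$, we have $K_B=K_{0+}$ and $\Lambda$ is a quasi-character. We then recover the $k$-middle supercuspidals, in the same coordinates as in \cite[Subsection 3.2]{AHL}.

The bijection $x\mapsto e_Nx$ from $E$ to $F^N$ carries the maximal ideal $\mathfrak p_E$ onto $e_NA_{0+}$, because the latter is an $\mathcal O_E$-lattice containing $e_N\mathfrak p_E$ but not $e_N$. It follows that
\begin{equation}\label{PK}
P\cap\bK\subset K_{0+}.
\end{equation}

\begin{lemma}\label{Induced}
Let $\Lambda_1,\Lambda_2$ be irreducible representations of $\bK$ containing $\psi_\xi$, which act on the same space and agree on $U_{0+}$. Put $\pi_i=\ind_{\bK}^G\Lambda_i$, and let $\mathcal Y$ be a $U_0$-stable set of row vectors. If $\Lambda_1(g)\vo=\Lambda_2(g)\vo$ for all $g\in\bK$ with last row in $\mathcal Y$, then $W_{\pi_1}(g)=W_{\pi_2}(g)$ for all $g\in G$ with last row in $\mathcal Y$.
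\end{lemma}

\begin{proof}
By Mackey's formula, the one-dimensional space $\Hom_U(\pi_i,\psi_U)$ is a product indexed by $U\backslash G/\bK$. So the Whittaker functions of the vectors in $\Lambda_i$ are supported on a single double coset, as in \cite{BH98}. This coset is $U\bK$, since $W_{\vo}(1)\ne0$. On it, $W_{\vo}(ug)=\psi_U(u)\lambda(\Lambda_i(g)\vo)$, where $\lambda$ is a $(U_{0+},\psi_U)$-equivariant functional on $V$. As $V(B)$ is a line, $\lambda$ is determined by $\lambda(\vo)=|\bar U_0|^{-1}$, and so does not depend on $i$. Now apply \eqref{Average}.
\end{proof}

\section{Computation of Twisted Gamma Factors}\label{Gamma}

In this section, $N\ge2$, and $\pi_1,\pi_2$ are supercuspidal representations of $G$ of depth at most $B$. We first express their gamma factors in terms of Howe vectors. We then translate \eqref{Equality} into identities in the Kirillov space.

\subsection{A formula for the gamma factor}

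For $1\le r<N$ and $j=N-r$, put
\[
H_i(g)=W_{\pi_i}\begin{pmatrix}0&g\\ I_j&0\end{pmatrix},\qquad g\in\GL(r,F).
\]
This is a $\psi_J$-eigenvector for $J^{(r)}$ in $\ind_{U^{(r)}}^{\GL(r,F)}\psi_U$.

\begin{proposition}\label{Formula}
There is a constant $\kappa>0$ such that, for $i=1,2$, all irreducible generic $\tau$ of rank $r$, and all $W'\in\mathcal W(\tau,\psi^{-1})$,
\[
\omega_\tau(-1)^{N-1}\gamma(s,\pi_i\times\tau,\psi)\int H_i(g)W'(g)\,|\det g|^{s-j/2}\,dg=\kappa\int_{L^{(r)}}W'(x)\,dx .
\]
Consequently, \eqref{Equality} implies $\int(H_1-H_2)W'\,dg=0$. Conversely, if $H_1=H_2$, then \eqref{Equality} holds for all generic $\tau$ of rank $r$ with $d(\tau)\le B$.
\end{proposition}

\begin{proof}
Take $W=W_{\pi_i}$ in \eqref{FE}. The matrices on the right-hand side lie in $P'$, so by \eqref{Delta} only those in $UJ=UL$ contribute. This forces $g\in U^{(r)}L^{(r)}$. For $g\in L^{(r)}$ the matrix is lower triangular, so it contributes only when it lies in $L$, where $W_{\pi_i}=1$. This proves the formula. The first consequence follows on cancelling the gamma factor and setting $s=j/2$. For the converse, let $W'$ be the Howe vector of $\tau$ for $\psi^{-1}$; the right-hand side is then non-zero.
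\end{proof}

\subsection{Twisting by representations with a given polynomial}

We realize both $\pi_1$ and $\pi_2$ on $\mathcal K$, so that they agree on $P$. By \eqref{Delta}, they have the same Howe vector $v\in\mathcal K$. Write $v=\sum_\eta v_{i,\eta}$ for its decomposition under $\pi_i(K_B)$, and put $\phi_i=\phi_{\pi_i}$. A matrix $\eta$ is a companion matrix exactly when $\psi_\eta=\psi_\nu$ on $P\cap K_B$. Hence the vector $\vo$ is also the same for $\pi_1$ and $\pi_2$.

\begin{definition}
A homogeneous polynomial $Q$ of degree $r$, where $1\le r<N$, is \textit{good} if \eqref{Equality} holds for all irreducible generic $\tau$ of rank $r$ with $d(\tau)\le B$ and $\phi_{\tau^\vee}=Q$.
\end{definition}

By multiplicativity, if \eqref{Equality} holds for all supercuspidal $\tau$ of rank at most $r$ and depth at most $B$, then all non-constant homogeneous polynomials of degree at most $r$ are good.

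\begin{proposition}\label{Good}
Let $Q$ be good of degree $r$, and put $j=N-r$. Then $Q$ divides $\phi_1-\phi_2$. If $\phi_1=\phi_2$, then
\[
\pi_1(h)\vo=\pi_2(h)\vo
\]
for every $h\in G$ whose last row $y$ lies in $e_jU_0$ and satisfies $\bar y=e_NQ(\xi)$.
\end{proposition}

\begin{proof}
Let $v_{i,Q}$ be the sum of the $v_{i,\eta}$ with $e_NQ(\eta)=e_j$, and let $W_{i,Q}$ be its Whittaker function for $\pi_i$. By \eqref{Permute}, $v_{i,Q}$ transforms by $\psi_J$ under $J\cap S_{e_j}$.

Let $H=H_1-H_2$. Let $H_Q$ be the sum of the components of $H$ under $K_B^{(r)}$ that belong to matrices with characteristic polynomial $Q$. By Lemma~\ref{Hessenberg}(2),
\[
H_Q(g)=(W_{1,Q}-W_{2,Q})\begin{pmatrix}0&g\\ I_j&0\end{pmatrix}.
\]
For irreducible generic $\tau$, integration against $\mathcal W(\tau,\psi^{-1})$ defines an equivariant map $\iota_\tau$ from $\ind_{U^{(r)}}^{\GL(r,F)}\psi_U$ to $\tau^\vee$. The vector $\iota_\tau(H)$ is either zero or a multiple of the Howe vector of $\tau^\vee$. So $\iota_\tau(H_Q)=0$ unless $d(\tau)\le B$ and $\phi_{\tau^\vee}=Q$. In that case, $\iota_\tau(H_Q)=\iota_\tau(H)=0$ by Proposition~\ref{Formula}. Lemma~\ref{Completeness} gives $H_Q=0$.

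By Lemma~\ref{Support}, the functions $W_{1,Q}$ and $W_{2,Q}$ now agree on all matrices with last row $e_j$. Let $h_0$ be such a matrix. The operator $\pi_2(h_0)^{-1}\pi_1(h_0)$ then sends $v_{1,Q}$ to $v_{2,Q}$. It also intertwines $\pi_1|_{S_{e_j}}$ with $\pi_2|_{S_{e_j}}$, because $h_0S_{e_j}h_0^{-1}=P$. It therefore matches the components of $v_{1,Q}$ and $v_{2,Q}$ under $S_{e_j}\cap K_B$. Two characters $\psi_\eta,\psi_{\eta'}$ agree on this group exactly when $\eta'-\eta=ce_j$ for some $c$.

Let $\xi$ be the companion matrix of $\phi_1$. Take any $u\in U_0$ with $e_j\bar u=e_NQ(\xi)$, which exists by Lemma~\ref{Hessenberg}(2), and put $\eta=\bar u\xi\bar u^{-1}$. Then $e_NQ(\eta)=e_j$, so $\eta$ occurs in $v_{1,Q}$. Hence some Hessenberg matrix $\eta+ce_j$ occurs in $v_{2,Q}$. Lemma~\ref{Hessenberg}(3) gives $\phi_1-\phi_2=Qc_\eta$.

If $\phi_1=\phi_2$, the same identity shows that $\eta$ is the only Hessenberg matrix of the form $\eta+ce_j$ with this characteristic polynomial. Thus $\pi_1(h_0)v_{1,\eta}=\pi_2(h_0)v_{2,\eta}$. By \eqref{Permute}, this says that $\pi_1(h_0u)\vo=\pi_2(h_0u)\vo$. Every $h$ in the statement has the form $h_0u$.
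\end{proof}

\subsection{Agreement on $K_{0+}$}

The next proposition shows that the divisibility argument can be repeated at each step of the filtration.

\begin{proposition}\label{Propagation}
Suppose that $\pi_1$ and $\pi_2$ have the same central character, and that the least common multiple of the good polynomials has degree at least $N-1$. Then $\phi_1=\phi_2$, the space $V\subset\mathcal K$ is the same for both representations, and $\pi_1(x)=\pi_2(x)$ on $V$ for all $x\in K_{0+}$.
\end{proposition}

\begin{proof}
The coefficient of $X^{N-1}$ in $\phi_i$ vanishes if $B\notin\mathbb Z$. Otherwise, it is determined by the central character on $1+\mathfrak p^B$. So $\deg(\phi_1-\phi_2)\le N-2$, and Proposition~\ref{Good} gives $\phi_1=\phi_2$. By Lemma~\ref{Cyclic}(1) with $y=e_N$, each $V(t)$ is the same for both representations.

We prove by descending induction that $\pi_1=\pi_2$ on $K_t$ acting on $V(t)$. This is clear for $t=B$. Let $t<B$, and assume it for $t+$. The group $\Gamma_t$ preserves $V(t+)$ and normalizes $U_{0+}K_{t+}$, which acts irreducibly on that space. By Schur's lemma, there is a character $\epsilon$ of $\Gamma_t/K_{t+}=\bar\Gamma_t$ such that
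\[
\pi_2(x)=\epsilon(x)\pi_1(x)\quad\text{on }V(t+),\qquad x\in\Gamma_t .
\]
The character $\epsilon$ is trivial on $\bar\Gamma_t\cap\mathfrak s_{e_N}(t)$, so it extends to a character of $\bar A_t$ trivial on $\mathfrak s_{e_N}(t)$. Thus $\epsilon(Y)=\bar\psi(\tr(ce_NY))$ for some $ce_N\in\bar A_{-t}$. If $t\notin\mathbb Z$, then $c_N=0$ automatically. If $t\in\mathbb Z$, then $\epsilon$ is trivial on scalars, and again $c_N=0$. Hence $\deg c_\xi\le N-2$.

Let $Q$ be good, and choose $h$ and $y$ as in Proposition~\ref{Good}. The operator $\Theta=\pi_2(h)^{-1}\pi_1(h)$ fixes $\vo$ and intertwines the two actions of $S_y$. Therefore
\[
\Theta\,\pi_1(x)\vo=\pi_2(x)\vo\qquad(x\in S_y).
\]
Taking $x\in S_y\cap K_{t+}$ and using Lemma~\ref{Cyclic}(1), we see that $\Theta$ is the identity on $V(t+)$. Taking $x\in S_y\cap\Gamma_t$ then gives $\epsilon(x)=1$. So $ce_N$ is orthogonal to $\bar\Gamma_t\cap\mathfrak s_y(t)$, which means that
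\[
ce_N=[\xi,Z]+c'\bar y
\]
for some $Z\in\mathfrak u(B-t)$ and some column vector $c'$. This equation shows that $c'\bar y$ is upper triangular. Multiplying by $\adj(X-\xi)$ and taking traces, we obtain $c_\xi=Qc'_\xi$ from Lemma~\ref{Hessenberg}(3).

Thus every good polynomial divides $c_\xi$. It follows that $c=0$ and $\epsilon=1$. Finally, $K_t=(P\cap K_t)\Gamma_t$ and $V(t)$ is the sum of the $(P\cap K_t)$-translates of $V(t+)$. So $\pi_1=\pi_2$ on $K_t$ acting on $V(t)$.
\end{proof}

\section{Proof of Main Results}\label{Proofs}

In this section, we prove Theorems~\ref{Main1}--\ref{Main4}.

\subsection{Distinguishing $k$-middle supercuspidal representations}

We use the notation of Subsection~\ref{Minimax}, with $k\ge2$.

\begin{lemma}\label{Twist}
Suppose that $\phi_1=\phi_2=f(X^n)$ and that $\pi_1=\pi_2$ on $K_{0+}$ acting on $V$. Then $\pi_i=\ind_{\bK}^G\Lambda_i$ with $\Lambda_2=\delta\Lambda_1$, for a quasi-character $\delta$ of $\bK/K_{0+}=E^\times/(1+\mathfrak p_E)$. If $X$ is good, then $\delta(\beta)=1$. If $R(X^n)$ is good, then $\delta(\tilde R(\sigma))=\delta(\varpi)^{m\deg R}$.
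\end{lemma}

\begin{proof}
The normal subgroup $K_{0+}$ of $\bK$ acts irreducibly on $V$, so $\delta$ exists. Apply Proposition~\ref{Good} to $h=\beta$ and to $h=\varpi^{-m\deg R}\tilde R(\sigma)$. Their last rows have the required form, with $Q=X$ and $Q=R(X^n)$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main1}]
The trivial twist gives $d(\pi_2)=\frac1n$. Take $B=\frac1n$. The quasi-characters of depth at most $B$ are the tamely ramified ones, so $X$ is good. Let $R\ne T$ be monic irreducible of degree $l\le D_0$. Every generic $\tau$ of depth at most $B$ with $\phi_{\tau^\vee}=R(X^n)$ is an $l$-middle, so $R(X^n)$ is good.

By homogeneity, $\phi_1-\phi_2=C(X^n)$ with $\deg C<k$. Proposition~\ref{Good} shows that $C$ is divisible by $T$ and by each $R$ as above, and hence by $T^{q^{D_0}}-T$. Since $q^{D_0}\ge k$, we get $\phi_2=\phi_1=f(X^n)$.

As $K_{0+}=K_B$, Lemma~\ref{Twist} applies. It gives $\delta(\beta)=1$, and hence $\delta(\sigma)=\delta(\varpi)$. So the character of $\mathbb F_f^\times$ induced by $\delta$ takes the value $\delta(\varpi)^{\deg R}$ at every monic irreducible $R$ of degree at most $D_0$, including $R=T$. It is trivial by Lemma~\ref{Generation}. Since $\beta^{-1}$ is a uniformizer of $E$, we conclude that $\delta=1$ and $\pi_1\cong\pi_2$.
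\end{proof}

\subsection{The number of twists}

\begin{proof}[Proof of Theorem~\ref{Main2}]
Put $\pi_1=\pi=\ind_{\bK}^G\Lambda_1$ and $B=\frac mn$. Note that $E^\times=F^\times\langle\beta\rangle\mathcal O_E^\times$, and that the units in $F^\times\langle\beta\rangle$ form the group $\mathcal O^\times\langle\sigma\rangle$.

\textit{Upper bound.} Let $D=\max\{D_f,\lceil\log_qk\rceil\}$. By Lemma~\ref{Generation}, $1\le D\le D_0<k$. Suppose that $\pi_2$ is supercuspidal and that \eqref{Equality} holds for all supercuspidal twists of rank at most $nD$. Then $\pi_2$ has the same depth and central character as $\pi_1$, and all non-constant homogeneous polynomials of degree at most $nD$ are good. Their least common multiple is divisible by $X^{nq^D}-X^n$, which has degree at least $N$. So Proposition~\ref{Propagation} and Lemma~\ref{Twist} apply. The quasi-character $\delta$ is trivial on $F^\times$, on $\beta$, and on $\tilde R(\sigma)$ for all monic $R$ of degree at most $D$. Since $D\ge D_f$, we have $\delta=1$.

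\textit{Lower bound.} We may assume that $D_f\ge1$. There is then a non-trivial character $\delta$ of $E^\times/(1+\mathfrak p_E)$ which is trivial on $F^\times$, on $\beta$, and on $\tilde R(\sigma)$ for all monic $R$ of degree less than $D_f$. Let $\pi_2=\ind_{\bK}^G\delta\Lambda_1$. As $\Lambda_1|_{K_{0+}}$ is irreducible, $\pi_2\not\cong\pi_1$.

Let $\mathcal Y$ be the span of the last $nD_f$ basis vectors, and let $g\in\bK$ have last row in $\mathcal Y$. This row is $e_Nx$, where
\[
x=\sum_{i=0}^{n-1}\beta^iR_i(\sigma),\qquad R_i\in F[T],\quad\deg R_i<D_f .
\]
By \eqref{PK}, $\delta(g)=\delta(x)$. Each non-zero $R_i(\sigma)$ lies in $F^\times\tilde R(\sigma)(1+\mathfrak p_E)$ for some monic $R$ of degree less than $D_f$. The non-zero terms of $x$ therefore have distinct valuations, and $\delta$ is trivial on each of them. Hence $\delta(g)=1$.

By Lemma~\ref{Induced}, $W_{\pi_1}=W_{\pi_2}$ on all matrices with last row in $\mathcal Y$. The Howe vectors of any level $B'\ge B$ are obtained from those of level $B$ by the integral \eqref{Raise} over a compact subgroup of $U$. Since $\mathcal Y$ is $U$-stable, the same equality holds at level $B'$. Proposition~\ref{Formula}, with $B'\ge d(\tau)$, now gives \eqref{Equality} for every $\tau$ of rank less than $nD_f$.

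\textit{Polynomials with large $D_f$.} Let $q$ be odd and $k$ even. We may assume that $k\ge8$. Put $D=\lfloor\log_q(k/8)\rfloor$. Let $M$ be the least common multiple of $T$ and the monic irreducible polynomials of degree at most $D$. Then $\mu=\deg M\le2q^D\le k/4$.

Consider the monic polynomials of degree $k$ that are congruent to $1$ modulo $M$. By Theorem~\ref{Weil} and orthogonality, the sum of the von Mangoldt function over them is at least
\[
\frac{q^k-\mu}{q^\mu-1}-(\mu-1)q^{k/2}\ \ge\ (q^\mu-\mu+1)\,q^{k/2}\ >\ 2q^{k/2}.
\]
Proper prime powers contribute less than $2q^{k/2}$, so one of these polynomials, say $f$, is irreducible. Since $k$ is even, quadratic reciprocity \cite[Chapter 3]{Rosen} shows that each monic irreducible factor of $M$ is a square in $\mathbb F_f$. So is each element of $\Fq^\times$. Hence $D_f\ge D+1>\log_q(k/8)$.
\end{proof}

\subsection{Counterexamples to the Luo--Stevens conjecture}

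\begin{proof}[Proof of Theorem~\ref{Main3}]
We use Subsection~\ref{Minimax} with $B=\frac mN$, $k=1$, and $\tilde f=T-1$. Thus
\[
\beta=\nu+\varpi^{-m}E_{1N},\qquad\beta^N=\varpi^{-m},\qquad U_0=U_{0+}.
\]
The group $F^\times K_{0+}$ is normal in $\bK$, and the quotient is cyclic of order $N$, generated by $\beta$. Put
\[
a=\frac{(N-m^*)m+1}{N}\in\mathbb Z,\qquad C=\varpi^{-a}E_{m^*,N}\in A_{-1/N}.
\]
The formula $\epsilon(1+Y)=\psi(-\tr CY)$ defines a non-trivial character of $K_{0+}$. It is trivial on $K_B$, on $P\cap K_{0+}$, and on scalars. We extend it to $F^\times K_{0+}$ by making it trivial on $F^\times$.

Let $\beta'=\beta+C$. This is the companion matrix of $X^N-\varpi^{-a}X^{m^*-1}-\varpi^{-m}$. We have $\beta'=\beta x_0$ and $\beta'^N=\varpi^{-m}x_1$, where
\[
x_0=1+\beta^{-1}C=1+\varpi^{-a}E_{m^*-1,N},\qquad x_1=1+\varpi^{m-a}\beta'^{\,m^*-1}.
\]
Both $x_0$ and $x_1$ lie in $K_{B-1/N}$.

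\textit{Choice of $\Lambda_1$.} The reduction of $x_1-1$ is $\xi^{m^*-1}$, which is non-zero and commutes with $\xi$. By \eqref{Commutator}, $x_1$ commutes with $K_{0+}$ modulo $\ker\psi_\xi$. It also commutes with $\beta'$, so it is central in $\bK/\ker\psi_\xi$. Since $(m,p)\ne(2,2)$, we have $p(m-1)>m$, and hence $x_1^p\in K_{B+}$. As $x_1\notin K_B$, the character $\psi_\xi$ extends to a character of $\langle x_1\rangle K_B$ trivial on $x_1$. Let $\Lambda_1$ be an irreducible representation of $\bK$ containing this extension. Then $\Lambda_1(x_1)=1$.

\textit{Definition of $\Lambda_2$.} On the space of $\Lambda_1$, set
\[
\Lambda_2(x)=\epsilon(x)\Lambda_1(x)\quad(x\in F^\times K_{0+}),\qquad\Lambda_2(\beta)=\Lambda_1(\beta').
\]
There are two relations to check. First, $\Lambda_1(\beta')^N=\Lambda_1(\varpi^{-m})$ by the choice of $\Lambda_1$. Second, for $x=1+Y\in K_{0+}$, formula \eqref{Commutator} with $Z=\beta^{-1}C$ gives
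\[
\Lambda_1(x_0xx_0^{-1})=\psi\bigl(\tr((C-\beta^{-1}C\beta)Y)\bigr)\Lambda_1(x)=\epsilon(x)^{-1}\epsilon(\beta x\beta^{-1})\Lambda_1(x).
\]
Hence $\Lambda_1(\beta')\Lambda_2(x)\Lambda_1(\beta')^{-1}=\Lambda_2(\beta x\beta^{-1})$. So $\Lambda_2$ is a representation of $\bK$. It is irreducible because $\Lambda_1|_{K_{0+}}$ is irreducible. By \eqref{PK}, it agrees with $\Lambda_1$ on $P\cap\bK$, as well as on $F^\times$ and $K_B$.

The representations $\pi_i=\ind_{\bK}^G\Lambda_i$ are thus supercuspidal of depth $\frac mN$, with the same central character. An isomorphism $\Lambda_1\to\Lambda_2$ could be scaled to fix $\vo$. It would then be the identity, by Lemma~\ref{Cyclic}(1) with $y=e_N$, and this would force $\epsilon=1$. Therefore $\pi_1\not\cong\pi_2$.

\textit{The gamma factors.} Let $1\le r<m^*$. For $0\le i<r$, the element
\[
\beta^{-i}x_0\beta^i=1+\varpi^{-a}E_{m^*-1-i,\,N-i}
\]
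lies in $U_{0+}$. The character $\psi_U$ is trivial on it, since $N-m^*+1\ge2$. So it fixes $\vo$. Now $\beta'^{\,r}$ is $\beta^r$ times a product of these elements, whence $\Lambda_2(\beta^r)\vo=\Lambda_1(\beta^r)\vo$.

The last row of $\beta^r$ is $e_{N-r}$. Any $g\in\bK$ with last row in $e_{N-r}U_0$ therefore lies in $(P\cap\bK)\beta^rU_{0+}$, and satisfies $\Lambda_1(g)\vo=\Lambda_2(g)\vo$. Lemma~\ref{Induced} gives $H_1=H_2$ in rank $r$, and Proposition~\ref{Formula} completes the proof.
\end{proof}

\begin{remark}
The case $N=3$, $m=5$, $p\ne3$ can be checked on the Galois side. Let $\chi$ be a quasi-character of $E^\times$ of depth $\frac53$ represented by $\beta$. Let $\epsilon'$ be a non-trivial character of $E^\times$ trivial on $F^\times\langle\beta\rangle(1+\mathfrak p_E^2)$. After twisting by a quasi-character of $F^\times$ of depth at most $1$, both $\chi$ and $\chi\epsilon'$ are represented by $\beta+\alpha$ for some $\alpha\in\mathfrak p^{-1}$. Their epsilon factors differ by $\epsilon'(\beta+\alpha)^{-1}$. This equals $1$, because $\beta+\alpha\in\beta(1+\mathfrak p_E^2)$.
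\end{remark}

\subsection{Proof of Theorem~\ref{Main4}}

\begin{proof}[Proof of Theorem~\ref{Main4}]
After a common unramified twist, we may assume that $\pi_1$ and $\pi_2$ are unitary. All non-constant homogeneous polynomials of degree at most $r_0$ are good. Among them are the pairwise coprime polynomials
\[
X^{r_0},\qquad(X^n-\lambda)^{\lfloor r_0/n\rfloor}\quad(\lambda\in\Fq^\times),
\]
each of degree greater than $r_0/2$. If $q\ge3$ or $n=r_0$, their degrees sum to at least $2r_0\ge N-1$. If $q=2$ and $n\le r_0/2$, the same holds once we add $(X^{2n}+X^n+1)^{\lfloor r_0/2n\rfloor}$. So Proposition~\ref{Propagation} applies.

Let $\mathcal Y$ be the span of $e_{N-r_0},\dots,e_N$. We claim that
\begin{equation}\label{AllRows}
\pi_1(h)\vo=\pi_2(h)\vo\qquad\text{whenever the last row of $h$ lies in }\mathcal Y .
\end{equation}
First, let $h$ have last row $y\in e_jU_0$ with $j\ge N-r_0$. Then $\pi_1(h)\vo=\pi_2(h)\vo$, by Proposition~\ref{Good} and Lemma~\ref{Hessenberg}(2) if $j<N$, and trivially if $j=N$. This also applies to $hx$ for $x\in S_y\cap K_{0+}$. By Proposition~\ref{Propagation} and Lemma~\ref{Cyclic}(1), it follows that $\pi_1(h)=\pi_2(h)$ on all of $V$. Hence \eqref{AllRows} holds when the last row lies in $F^\times e_jU_0K_{0+}$.

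Every non-zero $y\in\mathcal Y$ has this form. Indeed, let $j$ be the least index at which $\val(y_j)+jB$ is minimal, and scale so that $y_j=1$. Then
\[
y=\Bigl(e_j+\sum_{l>j}y_le_l\Bigr)\Bigl(1+\sum_{l<j}y_lE_{jl}\Bigr)\in e_jU_0K_{0+},
\]
and $j\ge N-r_0$. This proves \eqref{AllRows}.

Now let $g\in G$. Since $2\dim\mathcal Y>N$, there is a non-zero $y\in\mathcal Y$ with $yg\in\mathcal Y$. Choose $h\in G$ with last row $y$. The inner product on $\mathcal K$ is invariant under both representations, so
\[
\langle\pi_i(g)\vo,\vo\rangle=\langle\pi_i(hg)\vo,\pi_i(h)\vo\rangle .
\]
By \eqref{AllRows}, the right-hand side does not depend on $i$. Thus $\pi_1$ and $\pi_2$ share a non-zero matrix coefficient, and $\pi_1\cong\pi_2$.
\end{proof}

\begin{remark}
The same proof works with $N-1$ in place of $r_0$, for every $B>0$ and every $q$, because $X^{N-1}$ is then good. So twists of depth at most $d(\pi_i)$ and rank at most $N-1$ always suffice; in particular, the Luo--Stevens conjecture is true for $N=2$. For $N\ge3$, Theorem~\ref{Main3} with $m^*=N-1$ shows that the rank $N-1$ cannot be lowered in this statement.
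\end{remark}

\end{document}
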